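# The sharp Hölder threshold in Rudin's orthogonality problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a holomorphic function on the unit disc, Hölder continuous of order 1/2 up to the boundary, whose boundary values carry arc length exactly to area measure on the disc. Its powers are orthogonal in $H^2$, and it is not a multiple of an inner function. Hence Rudin's orthogonality conjecture fails in the disc algebra, and it holds in the Hölder class of order $\alpha$ if and only if $\alpha>1/2$.

## 1. Introduction

Let $m$ be normalized arc length on the unit circle $\mathbb T$, and let $A$ be normalized area measure on the unit disc $\mathbb D$. The *boundary distribution* of $f\in H^\infty$ is $\mu_f=f_*m$. Call $f$ *orthogonal* if $1,f,f^2,\dots$ are pairwise orthogonal in $H^2$. Equivalently, $\mu_f$ is radial, that is, rotation invariant. Rudin asked whether every orthogonal function is a constant multiple of an inner function.

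### Previous results

- The answer is yes for univalent $f$ (Bourdon [4]). It is also yes if $f$ is Hölder continuous of order $\alpha>1/2$. The latter result is attributed to an unpublished preprint of Cima, Korenblum and Stessin [6], and we include the short argument below.
- The answer is no in $H^\infty$, by independent work of Sundberg [12] and Bishop [3]. Bishop determined all radial boundary distributions. In particular, he found $f\in H^\infty$ with $\mu_f=A$.
- Fu, Guo, Li and Qiu [7] recently constructed independent inner functions, whose sum is another counterexample. Fu, Li and Zhang [8] then characterized the boundary distributions of $H^p$ functions for all $0<p\le\infty$. They ask in [8, §5] which distributions occur in other classical spaces.
- Salem and Zygmund [11] found Hölder continuous holomorphic $f$ for which $f(\mathbb T)$ has interior. Belov [2] showed that the critical exponent for this is $1/2$. These results do not prescribe $\mu_f$.

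The constructions in [3, 7, 8, 12] give no continuity at the boundary. To my knowledge, Rudin's problem has remained open in the disc algebra and in every Hölder class of order $\alpha\le1/2$. We settle all these cases, including the endpoint.

### New results

**Theorem 1.** *There is a function $f$, holomorphic in $\mathbb D$, with $f(0)=0$,*
$$|f(z)-f(z')|\le C|z-z'|^{1/2}\quad(z,z'\in\overline{\mathbb D}),\qquad\text{and}\qquad \mu_f=A .$$

**Corollary 2.** *Let $\omega$ be a modulus of continuity. The following are equivalent.*

1. *Some orthogonal function in the disc algebra has modulus of continuity $O(\omega)$ on $\mathbb T$ and is not a constant multiple of an inner function.*
2. $\liminf_{\delta\to0}\omega(\delta)/\sqrt\delta>0$.

*Proof.* Theorem 1 gives (2)⇒(1). Suppose (2) fails, and let $f$ be orthogonal with modulus $O(\omega)$. Covering $\mathbb T$ by arcs of length $\delta$ shows that $f(\mathbb T)$ has area $O(\omega(\delta)^2/\delta)$, hence area zero. Also $f(\mathbb T)=\operatorname{supp}\mu_f$ is connected and rotation invariant. So $|f|$ is constant on $\mathbb T$. ∎

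The boundary function in Theorem 1 is a measure-preserving Peano curve onto $\overline{\mathbb D}$, with the best possible modulus of continuity. By density of polynomials, $g\mapsto g\circ f$ is an isometry from the Bergman space $A^p$ into $H^p$ for every $0<p<\infty$.

### Method

Our construction resembles the tower construction of Li, Queffélec and Rodríguez-Piazza [9, proof of Theorem 1.3]. They design a symbol through its counting function. Using the periodicity of the exponential, they stack many sheets over prescribed boxes at geometrically separated scales, with the heights of the towers as free parameters.

The analogous object here is the Nevanlinna counting function. For a polynomial $f$ vanishing at $0$, this is the logarithmic potential of $\mu_f$ minus $\log|w|$. Adding a term of amplitude $r$ and frequency $K/r^2$ stacks about $K$ sheets over each box of side $r$. Keeping the height $K$ the same at all scales gives the exponent $1/2$. Taking $K$ large makes the counting function accurate enough for the next scale to remove the error.

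The iteration is in the spirit of Nash [10], and the sheets are distributed by the rounding argument of Beck and Fiala [1]. The use of potentials follows [3, 12], and the use of analytic martingale steps follows [5, 8].

## 2. Notation

Identify $\mathbb T$ with $\mathbb R/2\pi\mathbb Z$, and write $f(t)$ for $f(e^{it})$ and $f'$ for $df/dt$. Let $B(\zeta,r)$ be the disc of centre $\zeta$ and radius $r$. Put
$$P\mu(\zeta)=\int\log|w-\zeta|\,d\mu(w),\qquad [U]_r=\sup_{\zeta\in\mathbb C}\ r^{-1}\|U\|_{L^2(B(\zeta,r))}.$$
Then $\Delta P\mu=2\pi\mu$, and $[U]_{r/L}\le L[U]_r$ for $L\ge1$.

We fix constants in the order $M,\sigma,L,K$. The number $L$ is the ratio of consecutive scales. We write $X\lesssim Y$ for $X\le CY$, and $X\lessapprox Y$ for $X\le C(\log L)^CY$. Here $C$ may depend on $M$, $\sigma$ and the number of derivatives taken. **It never depends on $L$, $K$, the scale $r$, or the polynomial under consideration.**

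Minkowski's inequality gives the following. Suppose $U_w$ is supported in $B(w,Cr)$, $\|U_w\|_2\le\alpha r$, and $|\mu|(B(\zeta,r))\le\alpha' r^2$ for all $\zeta$. Then
$$\Big[\int U_w\,d\mu(w)\Big]_r\lesssim\alpha\alpha' r^2. \tag{2.1}$$

A *step* is a smooth function $\Gamma(w,\theta)$ whose Fourier series in $\theta\in\mathbb T$ has only strictly positive frequencies. Let $T_\Gamma\mu$ be the image of $\mu\otimes m$ under $(w,\theta)\mapsto w+\Gamma(w,\theta)$. By the mean value property,
$$\int\log|w+\Gamma(w,\theta)-\zeta|\,dm(\theta)=\log|w-\zeta|\qquad\text{if }|w-\zeta|>\|\Gamma\|_\infty. \tag{2.2}$$

Let $m_s$ be the uniform probability measure on $\{|w|=s\}$. Let $\kappa(w)=c\exp(-1/(1-|w|^2))\mathbf 1_{\mathbb D}(w)$, normalized to have Lebesgue integral $1$. Put
$$\kappa_s(w)=s^{-2}\kappa(w/s),\qquad \beta=L^{-40}.$$

## 3. An exact chain of radial measures

We first construct the measures that our polynomials will approximate.

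**Proposition 3.** *There is $\sigma\in(0,1/10)$ with the following property. For each $L\ge\sigma^{-2}$ there are radial probability measures $\nu_r$, $0<r\le r_0:=\sigma^2$, such that:*

**(a)** *$\nu_r$ is supported on $\{|w|\le R_r\}$, where $R_r=e^{-(1+2\sigma)r}$. Its density with respect to $A$ lies in $[1/2,2]$ on that disc, and equals $1$ for $|w|\le1-Cr$.*

**(b)** *The measure $\tilde\nu_r=\nu_r*\kappa_{\sigma r}*m_{\beta r}$ is supported in $\Omega_r=\{|w|\le e^{-(1+\sigma/2)r}\}$. There is a step $\Gamma$ on $\Omega_r\times\mathbb T$ with*
$$T_\Gamma\tilde\nu_r=\nu_{r/L},\qquad |w+\Gamma(w,\theta)|\le R_{r/L},\qquad|\Gamma|\lesssim r,$$
$$|\nabla_w^j\partial_\theta^k\Gamma|\lessapprox r^{1-j}L^{(j+k-1)/2}\qquad(j+k\ge1). \tag{3.1}$$

*Proof.* Here $o(1)$ denotes a quantity that tends to $0$ as $\sigma\to0$ with $M$ fixed, uniformly in $L\ge\sigma^{-2}$ and $r\le\sigma^2$. The radius of $\Omega_r$ is at least $R_r+1.4\,\sigma r$, which gives the assertion about the support of $\tilde\nu_r$.

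**Step 1: a model on the half-line.** Let $M\ge100$. Choose $b$, smooth on $(0,\infty)$, such that $b(s)=2\sqrt s$ on $[0,M]$, $0\le b'(s)\le s^{-1/2}$, and $b$ equals a constant $b_\infty$ on $[2M,\infty)$. For $s\ge0$ put
$$Y^0(s,\theta)=1+s+b(s)\cos\theta,\qquad Q(y)=(ds\otimes m)\{Y^0\le y\}.$$

For $s\le M$ we have $Y^0=|1+z|^2$, where $z=\sqrt s\,e^{i\theta}$ and $ds\,dm=d^2z/\pi$. Also $\partial_sY^0>0$ for $s>1$. Hence $Q(y)=y$ for $0\le y\le(\sqrt M-1)^2$.

For $y>4$ the equation $Y^0=y$ has a unique solution $s(y,\theta)$, which is at least $(\sqrt y-1)^2$, and
$$Q(y)=\int s(y,\theta)\,dm,\qquad Q'(y)=\int\frac{dm}{1+b'(s(y,\theta))\cos\theta}.$$
So $Q$ is smooth, $Q'>0$, $Q'=1+O(M^{-1/2})$, and $Q(y)=y-1$ for large $y$.

Put $X(s)=\int Q(Y^0(s,\theta))\,dm$. Then $X(s)=1+s$ for $s\le(\sqrt M-2)^2$, and $X(s)=s$ for large $s$. Moreover $X'>0$ and $X'=1+O(M^{-1/2})$. For $x\ge1$ define
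$$h(x)=(X^{-1})'(x),\qquad Y_\flat(x,\theta)=Q\big(Y^0(X^{-1}(x),\theta)\big).$$
Then $|h-1|\le C_0M^{-1/2}$ with $C_0$ absolute. By construction,
$$\int Y_\flat(x,\theta)\,dm=x,\qquad (Y_\flat)_*(h\,dx\,dm)=dy\ \text{ on }[0,\infty). \tag{3.2}$$
For a suitable $x_1=x_1(M)\ge100$ we also have:

- $h=1$ and $Y_\flat=|1+\sqrt{x-1}\,e^{i\theta}|^2$ for $1\le x\le65$;
- $h=1$ and $Y_\flat=x+b_\infty\cos\theta$ for $x\ge x_1-1$;
- $\partial_xY_\flat>0$ for $x>2$, and $\partial_\theta Y_\flat\ne0$ for $x>1$, $\sin\theta\neq0$.

Set $h=0$ on $[0,1)$. For large $T$, the image of $h\mathbf 1_{x\le T}\,dx\,dm$ under $Y_\flat$ has density $m\{\theta:y\le T+b_\infty\cos\theta\}$ on $[0,\infty)$. Comparing masses and first moments, using (3.2), gives
$$\int_0^\infty(h-1)\,dx=0,\qquad\int_0^\infty x(h-1)\,dx=b_\infty^2/4. \tag{3.3}$$

**Step 2: the measures.** Use the radial coordinate $x=r^{-1}\log(1/|w|)$. In it, $A$ has marginal $2re^{-2rx}dx$. Put
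$$c_\kappa=\int|w|^2\kappa(w)\,d^2w,\qquad c_*=\frac{b_\infty^2+c_\kappa\sigma^2+\beta^2}{2(1-L^{-2})}.$$
Fix a nonzero smooth $\phi\ge0$ supported in $(5,6)$. Define $d\nu_r=h_r(x)\,dA$, where
$$h_r=h\mathbf 1_{[1+2\sigma,\infty)}+(\alpha_0+\alpha_1x)\phi$$
and $\alpha_0,\alpha_1$ solve
$$\int_0^\infty(h_r-1)e^{-2rx}dx=0,\qquad\int_0^\infty x(h_r-1)e^{-2rx}dx=c_*/2 .$$
This linear system is uniformly invertible, and (3.3) gives $\alpha_0,\alpha_1=o(1)$. So (a) holds for large $M$ and small $\sigma$. The two equations say that $\nu_r$ has mass one and that
$$P\nu_r(0)=PA(0)-c_*r^2. \tag{3.4}$$

Write the radial marginal of $\tilde\nu_r$ as $2r\,a(x)dx$. Then $0\le a\le2$, and $a=0$ for $x\le1+\sigma/2$. On compact subsets of $(1,\infty)$ we have $a=h+o(1)$ uniformly. Because of the convolution with $\kappa_{\sigma r}$, the function $a$ is smooth, with $|a^{(j)}|\lesssim1$ on bounded intervals.

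**Step 3: an approximate transition.** Put
$$\tau=(1+2\sigma)/L<\sigma/4,\qquad y_1=x_1+b_\infty+3,\qquad x_2=y_1+b_\infty+3 .$$
Moving $w$ to a uniformly chosen point at distance $rb_\infty$ changes its radial coordinate to
$$Y_c(x,\theta)=x-r^{-1}\log|1-rb_\infty e^{rx}e^{i\theta}|.$$
For $0\le x\le x_2$ this has mean $x$, and it equals $x+b_\infty\cos\theta+o(1)$ in every $C^k$ norm.

Define $Y(x,\theta)$ to be $\tau+Y_\flat(x-\tau,\theta)$ for $1+\tau\le x\le x_1$, and $Y_c$ for $x\ge x_1+1$. In between, take a convex combination of the two, using a fixed smooth cutoff in $x$. Then $Y\ge\tau$, and $\int Y\,dm=x$ for $x\le x_2$.

Let $\nu^0$ be the radial probability measure with marginal $Y_*(2r\,a\,dx\,dm)$. We denote its radial coordinate by $y$. The region $y\ge y_1-1$ is reached only by circle moves from the region where $\tilde\nu_r=A$. Hence $\nu^0=A$ there. Points with $x\ge x_2-1$ land in $y>y_1$.

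Near $0$ we have $P\nu_r(w)=P\nu_r(0)+|w|^2/2$. So the two convolutions raise the potential at $0$ by $r^2(c_\kappa\sigma^2+\beta^2)/2$. The move $Y$ raises it by $\int\log^+(rb_\infty/|w|)\,dA=r^2b_\infty^2/2$. By (3.4) and the choice of $c_*$,
$$P\nu^0(0)=P\nu_{r/L}(0).$$

Write the marginal of $\nu^0$ as $2r\,p(y)dy$, and put
$$D(y)=e^{-2ry}h_{r/L}(Ly)-p(y)\qquad(y\ge\tau).$$
Thus $2rD\,dy$ is the marginal of $\nu_{r/L}-\nu^0$. We have shown that $D=0$ for $y\ge y_1-1$ and that $\int D=\int yD=0$. Therefore
$$W(y)=\int_\tau^y(y-v)D(v)\,dv$$
satisfies $W''=D$, $W(\tau)=W'(\tau)=0$, and $W=0$ for $y\ge y_1-1$.

We now estimate $p$. Write $u=y-\tau$ and $z=\sqrt{x-1-\tau}\,e^{i\theta}$. For $0\le u\le9$, the level set $\{Y=y\}$ is the circle $|1+z|^2=u$, so
$$p(y)=\int a\big(1+\tau+|\sqrt u\,e^{i\varphi}-1|^2\big)\,dm(\varphi). \tag{3.5}$$
The set of $\varphi$ with $|\sqrt u\,e^{i\varphi}-1|\le\delta$ has measure $O(\delta)$, uniformly in $u$. Hence $p=1+o(1)$ in this range. The right side of (3.5) is a smooth even function of $\sqrt u$. So it is smooth in $u\ge0$, with derivatives bounded in terms of those of $a$.

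For $u\ge5$ and $y\le y_1$, the equation $Y=y$ has a unique solution $x(y,\theta)>5/2$, and
$$p(y)=\int\frac{a}{\partial_xY}\big(x(y,\theta),\theta\big)\,dm(\theta). \tag{3.6}$$
By (3.2), this is also $1+o(1)$.

Since $h_{r/L}(Ly)=1$ for $y\ge x_1/L$, we conclude that
$$\|D\|_\infty\le C_0M^{-1/2}+o(1),\qquad\sup_{u\ge1/4}|D|=o(1),\qquad|D^{(j)}(y)|\lesssim(u+L^{-1})^{-j}. \tag{3.7}$$

**Step 4: making the transition exact.** Let $0\le\chi\le1$ be a fixed smooth function of $|z|$, equal to $0$ for $|z|\le1/4$ and to $1$ for $|z|\ge1/2$. Regard it as a function of $x$. For large $M$ and small $\sigma$ we have $a\ge1/2$ on $\operatorname{supp}\chi\cap\{x\le x_2\}$.

Let $q$ be the density of $Y_*(\chi Y_\theta^4\,dx\,dm)$ on $[\tau,y_1]$. It is given by (3.5) and (3.6) with $\chi Y_\theta^4$ in place of $a$. Where $Y-\tau\le9$ we have $Y_\theta=-2\operatorname{Im}z$. Consequently
$$q(y)=6u^2\qquad(0\le u\le1/4).$$
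On the rest of $[\tau,y_1]$, the same formulas show that $q$ is bounded below and has bounded derivatives. These bounds are independent of small $\sigma$, because $q$ does not involve $a$.

Put $V=W/q$, extended by zero for $y\ge y_1$. For $u\le1/4$,
$$V(y)=\frac16\int_0^1(1-s)D(\tau+su)\,ds, \tag{3.8}$$
so $V$ is smooth up to $y=\tau$. For $x\le x_2$ define the weight
$$\begin{aligned}g&=1+\frac\chi a\,\partial_\theta\big(V'(Y)Y_\theta^3+3V(Y)Y_\theta Y_{\theta\theta}\big)\\&=1+\frac\chi a\Big(V''(Y)Y_\theta^4+6V'(Y)Y_\theta^2Y_{\theta\theta}+3V(Y)(Y_{\theta\theta}^2+Y_\theta Y_{\theta\theta\theta})\Big),\end{aligned}$$
with $g=1$ where $\chi=0$. Note that $g=1$ for $x\ge x_2-1$.

The expression differentiated in the first line, multiplied by $Y_\theta$, equals $\partial_\theta(V(Y)Y_\theta^3)$. Two integrations by parts therefore give, for smooth $\Phi$,
$$\int\Phi(Y)(g-1)\,dm=\frac\chi a\int\Phi''(Y)V(Y)Y_\theta^4\,dm .$$
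Taking $\Phi(y)=1$ and $\Phi(y)=y$ gives
$$\int g\,dm=1,\qquad\int Yg\,dm=x. \tag{3.9}$$
Integrating instead against $a\,dx$ gives
$$\iint\Phi(Y)(g-1)\,a\,dx\,dm=\int\Phi''W\,dy=\int\Phi D\,dy. \tag{3.10}$$
Thus the weight $g$ changes $\nu^0$ exactly into $\nu_{r/L}$.

It remains to make $g$ positive. Where $u=Y-\tau\le1/4$, we have $|Y_\theta|=|Y_{\theta\theta\theta}|\le2\sqrt u$ and $|Y_{\theta\theta}|\le3$. From $V=W/(6u^2)$ we get $|V^{(j)}|\le C_1\|D\|_\infty u^{-j}$ for $j\le2$. Hence $|g-1|\le C_2\|D\|_\infty$ there, with $C_1,C_2$ absolute.

Where $u\ge1/4$, integrate $D$ from the right. By (3.7), $W,W',W''$ are $o(1)$, so $g-1=o(1)$.

Now fix $M$ large, and then $\sigma$ small, so that $1/2\le g\le3/2$ and all the earlier requirements hold.

**Step 5: the analytic step.** By (3.7) and (3.8), $|V^{(j)}|\lesssim(u+L^{-1})^{-j}$. A derivative of order $k$ of $z\mapsto V(\tau+|1+z|^2)$ is a sum of terms $V^{(j)}\cdot O(u^{j-k/2})$ with $k/2\le j\le k$. When $u\le1/4$ and $\theta\in[0,2\pi]$, we have $\sqrt u\gtrsim|\theta-\pi|$. So every derivative of order $k$ in $(x,\theta)$ satisfies
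$$|\partial^kg|\lesssim(|\theta-\pi|+L^{-1/2})^{-k}\qquad(1+\sigma/2\le x\le x_2,\ 0\le\theta\le2\pi).$$

By (3.9), $\Psi(x,\theta)=\int_0^\theta g(x,v)\,dv$ is a circle diffeomorphism for each $x$. The last estimate gives
$$|\partial^k\Psi|\lessapprox L^{(k-1)/2}\qquad(k\ge1). \tag{3.11}$$
After conjugating by the dilation of ratio $L^{1/2}$, this says that all derivatives are $\lessapprox1$. Such bounds are preserved by composition. They also pass to the inverse of $(x,\theta)\mapsto(x,\Psi)$, whose Jacobian is at least $1/2$. Hence the function $\hat Y$ defined by
$$\hat Y(x,\Psi(x,\theta))=Y(x,\theta)$$
satisfies (3.11). Its mean in $\theta$ is $x$, by (3.9).

Let $Z(x,\cdot)$ be the function with only positive frequencies and real part $\hat Y-x$. The conjugate function $\tilde v$ of a smooth function $v$ on $\mathbb T$ satisfies
$$\|\tilde v\|_\infty\lesssim\|v'\|_\infty,\qquad\|\tilde v\|_\infty\lesssim\|v\|_\infty\log L+L^{-1}\|v'\|_\infty .$$
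So $|Z|\lesssim1$, and $Z$ satisfies (3.11). For $1+\sigma/2\le x\le x_2$ put
$$\Gamma(w,\theta)=w\big(e^{-rZ(x,\theta-\arg w)}-1\big).$$
For $x_2-1\le x\le x_2$ we have $\hat Y=Y_c$, and this formula reduces to $\Gamma=-rb_\infty e^{i\theta}$. Use that expression on the rest of $\Omega_r$.

Then $\Gamma$ is a step, $|\Gamma|\lesssim r$, and (3.1) holds. The point $w+\Gamma$ has radial coordinate $\hat Y(x,\theta-\arg w)$, or $Y_c(x,\theta-\arg w)$ if $x>x_2$. This is at least $\tau$, so $|w+\Gamma|\le R_{r/L}$. Finally, $T_\Gamma$ preserves radial measures, so (3.10) gives $T_\Gamma\tilde\nu_r=\nu_{r/L}$. ∎

From now on $L$ is sufficiently large.

## 4. Correcting errors

The chain includes a circle move of radius $\beta r$. By letting this radius depend on the point, we can cancel a small non-radial error.

**Proposition 4.** *Let $\mu$ be a probability measure supported in the disc $B=\{|w|\le R_r+L^{-20}r\}$. Suppose that $U=P(\mu-\nu_r)$ vanishes outside $B$ and that $[U]_r\le L^{-100}r^2$. Then there is a smooth $\rho:\mathbb C\to(0,2\beta r]$, with $|\nabla^j\rho|\lesssim\beta r^{1-j}$, such that*
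$$\mu^*=T_\Gamma\,T_{\rho e^{i\theta}}(\mu*\kappa_{\sigma r})\qquad\text{satisfies}\qquad[P(\mu^*-\nu_{r/L})]_r\lessapprox L^{-105}r^2 .$$

*Proof.* The measure $\mu^*$ is well defined, because $L^{-20}+\sigma+2\beta<1.4\,\sigma$.

Dilate the plane by $1/r$ and multiply measures by $r^{-2}$. Densities are unchanged, and potentials of measures of total mass zero are multiplied by $r^{-2}$. So we may compute at unit scale. Put
$$\varepsilon=L^{-100},\quad\eta=L^{-10},\quad k=\kappa_\sigma,\quad v=\nu_r*k,\quad U_1=U*k .$$
The density of $\mu*k$ is $v_1=v+\Delta U_1/(2\pi)$. All derivatives of $v$ and $v_1$ are $\lesssim1$.

We have $|\nabla^j\kappa|\lesssim(1-|w|^2)^{-2j}\kappa$. Treating separately the set where $1-|w|^2<(\log L)^{-2}$ gives $|\nabla^jk|\lessapprox k+\eta\mathbf 1_{B(0,\sigma)}$. By Proposition 3(a),
$$\int_Bk(\zeta-w)^2\,d^2w\lesssim v(\zeta)+L^{-20}.$$
These two facts and the Cauchy–Schwarz inequality give
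$$|\nabla^jv|\lessapprox v+\eta,\qquad|\nabla^jU_1|\lessapprox\varepsilon(v+\eta)^{1/2}.$$
By the quotient rule,
$$\Big|\nabla^j\frac{U_1}{v+\eta}\Big|\lessapprox\varepsilon\eta^{-1/2}=L^{-95}\qquad(j\ge0). \tag{4.1}$$
Since $\beta^2=L^{-80}$, the formula
$$\rho^2=\beta^2-\frac2\pi\,\frac{U_1}{v+\eta}$$
defines a positive function $\rho$ with the stated bounds.

The step $\rho e^{i\theta}$ raises the potential of $v_1$ by
$$G(\zeta)=\int\log^+\frac{\rho(w)}{|\zeta-w|}\,v_1(w)\,d^2w .$$
For $|\xi|\le1$, the equation $\zeta=w+\rho(w)\xi$ has a unique solution $w(\zeta,\xi)$. As a function of $\zeta$, the difference $w(\zeta,\xi)-\zeta$ is $O(\beta)$ in $C^2$. Changing variables from $w$ to $\xi$ gives
$$G(\zeta)=\int_{\mathbb D}\log\frac1{|\xi|}\ \frac{\rho^2v_1}{1+\xi\cdot\nabla\rho}\big(w(\zeta,\xi)\big)\,d^2\xi=\frac\pi2(\rho^2v_1)(\zeta)+O_{C^2}(\beta^3).$$
In the same way, convolution with $m_\beta$ raises the potential of $v$ by $\frac\pi2\beta^2v+O_{C^2}(\beta^3)$.

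Thus $\lambda=T_{\rho e^{i\theta}}(\mu*k)-\tilde\nu_r$ has potential
$$P\lambda=\frac{\eta\,U_1}{v+\eta}+\frac14\rho^2\Delta U_1+O_{C^2}(\beta^3).$$
By (4.1), $\|P\lambda\|_{C^2}\lessapprox L^{-105}$. In particular, the density of $\lambda$ is $\lessapprox L^{-105}$ in absolute value.

Finally, $\mu^*-\nu_{r/L}=T_\Gamma\lambda$, and
$$P(T_\Gamma\lambda)=P\lambda+\int P(T_\Gamma\delta_w-\delta_w)\,d\lambda(w).$$
By (2.2), the integrand is supported in $B(w,C)$. Its $L^2$ norm is $\lesssim1$, because the logarithm is locally square integrable. Now apply (2.1). ∎

## 5. Choosing the phases

The next lemma replaces random phases by functions on the circle. Its error does not depend on the number of sets in the partition. This is what allows the same $K$ at every scale.

**Lemma 5.** *Let $\mathcal P$ be a finite Borel partition of $\mathbb T\times\mathbb T^4$, and let $n\ge2$ be an integer. There is a smooth $\vartheta:\mathbb T\to\mathbb R^4$, with $\|\vartheta^{(j)}\|_\infty\lesssim n^j$, such that*
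$$\big|m\{t:(t,\vartheta(t)\bmod2\pi)\in E\}-m^{\otimes5}(E)\big|\le4/n\qquad(E\in\mathcal P).$$

*Proof.* We first prove a form of the Beck–Fiala theorem [1].

*Claim. Let $V_j$ be finitely many random vectors in $\mathbb R^{\mathcal P}$ with nonnegative coordinates and $\|V_j\|_1\le\ell$. Then there are points $v_j$ in their ranges with $\|\sum v_j-\sum\mathbb EV_j\|_\infty\le2\ell$.*

Write $\mathbb EV_j=\sum_kp_{jk}v_{jk}$, a finite convex combination of points in the range of $V_j$. Call $(j,k)$ *live* if $0<p_{jk}<1$, and suppose there are $N>0$ live pairs. They involve at most $N/2$ indices $j$. Call a coordinate $E$ *heavy* if $\sum_{\rm live}v_{jk}(E)>2\ell$. Fewer than $N/2$ coordinates are heavy.

So the live weights can be moved in a nonzero direction that preserves every sum $\sum_kp_{jk}$ and every heavy coordinate of $\sum p_{jk}v_{jk}$. Move until some live weight reaches $0$ or $1$, and repeat until none is live. A coordinate stays fixed while it is heavy, and afterwards changes by at most $2\ell$ in total. This proves the claim.

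Let $I_j$, $0\le j<2n$, be the open arc of length $2\pi/n$ centred at $\pi j/n$. The arcs with $j$ even tile $\mathbb T$ up to a finite set, and so do those with $j$ odd. Choose smooth $\chi_j$ supported in $I_j$, equal to $1$ on its middle half, with $|\chi_j^{(k)}|\lesssim n^k$. Put $\vartheta=\sum\chi_j\xi_j$, where the $\xi_j$ are independent and uniform on $[0,2\pi)^4$. The middle halves cover $\mathbb T$, so $\vartheta(t)\bmod2\pi$ is uniform for every $t$.

Consider the vectors
$$\big(m\{t\in I_j:(t,\vartheta(t))\in E\}\big)_{E\in\mathcal P},$$
which have $\ell^1$ norm $1/n$. For even $j$, average them over the odd variables. The result depends only on $\xi_j$. The claim fixes the even variables so that the expected measure of each $E$ changes by at most $2/n$. For odd $j$, the vector now depends only on $\xi_j$. A second application fixes the odd variables, with a further error of at most $2/n$. ∎

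## 6. The inductive step

Put $\Lambda=K/r^2$. Call an analytic polynomial $f$ with $f(0)=0$ *$r$-admissible* if

- **(A1)** $\deg f\le\Lambda$ and $\|f'\|_\infty\le r\Lambda$;
- **(A2)** $\|f\|_\infty\le R_r+L^{-20}r$;
- **(A3)** $[P(\mu_f-\nu_r)]_r\le L^{-100}r^2$.

**Proposition 6.** *For sufficiently large $L$ there is $K_0(L)$ with the following property. If $K\ge K_0$, $r\le r_0$ and $f$ is $r$-admissible, then there is an $(r/L)$-admissible polynomial $f^+$ with $\|f^+-f\|_\infty\lesssim r$.*

*Proof.* Outside the disc in (A2), both $P\mu_f$ and $P\nu_r$ equal $\log|\zeta|$. So Proposition 4 applies to $\mu_f$ and gives $\rho$ and $\mu^*$. Testing $\mu_f-\nu_r$ against a bump function at scale $r$, and using (A3), gives
$$\mu_f(B(\zeta,r))\lesssim r^2\qquad(\zeta\in\mathbb C). \tag{6.1}$$

**Step 1: the phases.** Choose a continuous $S:\mathbb T\to[0,1]$ such that $S(\theta_0)e^{i\theta_1}$ has density $\kappa$ when $(\theta_0,\theta_1)$ is uniform. One can take the radial quantile function of $\kappa$ evaluated at $|\theta_0|/\pi$, for $|\theta_0|\le\pi$. For $\boldsymbol\theta=(\theta_0,\dots,\theta_3)\in\mathbb T^4$ put
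$$w_1=w+\sigma rS(\theta_0)e^{i\theta_1},\qquad w_2=w_1+\rho(w_1)e^{i\theta_2},\qquad\mathcal W(w,\boldsymbol\theta)=w_2+\Gamma(w_2,\theta_3).$$
Let $\Pi_0$ be the law of $(w,\mathcal W(w,\boldsymbol\theta))$ under $\mu_f\otimes m^{\otimes4}$. Its marginals are $\mu_f$ and $\mu^*$.

Put $\delta=L^{-1000}$. Choose a trigonometric polynomial $S_L$ with values in $[0,1]$ and $\|S-S_L\|_\infty\le\delta$. Its degree $d$ depends only on $L$. Set
$$K_0=de^L,\qquad n=\lceil e^L/r^2\rceil,$$
$$\lambda_1=\lceil L^{0.1}\Lambda\rceil,\qquad\lambda_2=\lceil L^{0.2}\Lambda\rceil,\qquad\lambda_3=\lceil L^{0.8}\Lambda\rceil,\qquad\boldsymbol\lambda=(0,\lambda_1,\lambda_2,\lambda_3).$$
Note that $dn\le2\Lambda$.

Divide $\mathbb C$ into squares of side $\delta r$, and call a product of two such squares a *cell*. The map
$$(t,\boldsymbol\theta)\mapsto\big(f(t),\mathcal W(f(t),\boldsymbol\theta+t\boldsymbol\lambda)\big)$$
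carries $m^{\otimes5}$ to $\Pi_0$. Apply Lemma 5 to the preimages of the cells, obtaining $\vartheta=(\vartheta_0,\dots,\vartheta_3)$. Put
$$F(t)=\mathcal W\big(f(t),\vartheta(t)+t\boldsymbol\lambda\big).$$
Then, for every cell $E$,
$$\big|m\{(f,F)\in E\}-\Pi_0(E)\big|\le4e^{-L}r^2. \tag{6.2}$$

**Step 2: the polynomial.** Starting from $f_0=f$, define $f_i(t)=f_{i-1}(t)+\gamma_i(t,\lambda_it)$ for $i=1,2,3$, where
$$\begin{aligned}\gamma_1(t,\theta)&=\sigma rS_L(\vartheta_0(t))\,e^{i(\theta+\vartheta_1(t))},\\ \gamma_2(t,\theta)&=\rho(f_1(t))\,e^{i(\theta+\vartheta_2(t))},\\ \gamma_3(t,\theta)&=\Gamma(f_2(t),\theta+\vartheta_3(t)).\end{aligned}$$
Thus $f_3$ is $F$ with $S_L$ in place of $S$. Hence $|f_3|\le R_{r/L}$ and $|f_3-F|\lessapprox\delta r$.

By (A1) and Bernstein's inequality, $|f^{(j)}|\le r\Lambda^j$ for $j\ge1$. The $j$-th derivatives of $\vartheta$ and $S_L\circ\vartheta_0$ are $\lesssim\Lambda^j$. So $|f_i^{(j)}|\lesssim r\lambda_i^j$ for $i=1,2$ and $j\ge1$. The chain rule and (3.1) now give, for $i=1,2,3$,
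$$|\partial_t^j\partial_\theta^k\gamma_i|\lessapprox r\,(L^{-0.1}\lambda_i)^jL^{k/2},\qquad|(\partial_t+\lambda_i\partial_\theta)\gamma_i|\lessapprox r\lambda_i. \tag{6.3}$$
For $i=3$, the first estimate uses $L^{1/2}\lambda_2\lesssim L^{-0.1}\lambda_3$. The second uses the case $j+k=1$ of (3.1).

Convolve $\gamma_i$ with de la Vallée Poussin kernels, of the largest possible degrees not exceeding $\lambda_i/2$ in $t$ and $L^{0.6}$ in $\theta$. Call the result $\gamma_i^\circ$. By Jackson's theorem and (6.3), for every fixed $N$,
$$|\gamma_i-\gamma_i^\circ|\lessapprox rL^{-N/10}.$$
Taking $N$ large makes this $\lesssim\delta r$. The kernels have bounded $L^1$ norms, so $\gamma_i^\circ$ still satisfies the second estimate in (6.3). Put
$$f^+(t)=f(t)+\sum_{i=1}^3\gamma_i^\circ(t,\lambda_it).$$

Each $\gamma_i^\circ$ has only positive frequencies in $\theta$. So the frequencies of the $i$-th summand lie in
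$$[\lambda_i/2,\ 2L^{0.6}\lambda_i]\subset[2\Lambda,\ L^2\Lambda]. \tag{6.4}$$
In particular, $f^+$ is an analytic polynomial vanishing at the origin. Moreover,
$$\|(f^+)'\|_\infty\lessapprox L^{0.8}r\Lambda,\qquad\|f^+-f_3\|_\infty\lesssim\delta r,\qquad\|f^+-f\|_\infty\lesssim r .$$
At scale $r/L$, condition (A1) asks for degree at most $L^2\Lambda$ and derivative at most $Lr\Lambda$. So (A1) and (A2) hold for large $L$.

To prove (A3), we will show that
$$[P(\mu_{f^+}-\mu^*)]_r\lesssim L^{-200}r^2. \tag{6.5}$$
Let $\Pi$ be the law of $(f,f^+)$ under $m$. Both $\Pi$ and $\Pi_0$ have first marginal $\mu_f$ and are supported where $|w'-w|\lesssim r$. Hence all their marginals satisfy (6.1), and for almost every $\zeta$,
$$P(\mu_{f^+}-\mu^*)(\zeta)=\int\big(\log|w'-\zeta|-\log|w-\zeta|\big)\,d(\Pi-\Pi_0)(w,w').$$

Replace $\log|z|$ by $\ell(z)=\log\max(|z|,L^{-200}r)$. By (2.1), this changes the right side by $O(L^{-200}r^2)$ in the norm $[\cdot]_r$.

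Fix $\zeta$ and put $R=L^{200}r$. Let $\psi$ be a smooth cutoff at scale $R$, equal to $1$ on $B(\zeta,R)$ and supported in $B(\zeta,2R)$. Split the integral using $\psi(w)$ and $1-\psi(w)$. It suffices to bound both parts by $O(L^{-200}r^2)$, uniformly in $\zeta$.

**Step 3: the near part.** Where $|w'-w|\lesssim r$, the function
$$\psi(w)\big(\ell(w'-\zeta)-\ell(w-\zeta)\big)$$
is $O(L^{200})$ and has Lipschitz constant $O(L^{200}/r)$. The region involved has mass $O(L^{400}r^2)$, by (6.1), and it meets $O(L^{400}\delta^{-4})$ cells.

Replace $f^+$ by $F$, replace the integrand by a constant on each cell, and use (6.2). The near part is then
$$\lessapprox L^{600}\delta r^2+L^{600}\delta^{-4}e^{-L}r^2,$$
which is $O(L^{-200}r^2)$.

**Step 4: the far part.** Here the truncation of the logarithm has no effect. The integral against $\Pi_0$ is zero, by three applications of (2.2).

For the integral against $\Pi$, put $H=f^+-f$ and $\Phi_j(w)=(1-\psi(w))(w-\zeta)^{-j}$. By (6.1),
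$$\int_{|w-\zeta|\ge R}|w-\zeta|^{-3}\,d\mu_f(w)\lesssim1/R. \tag{6.6}$$
Expanding the logarithm, the far part is therefore
$$\operatorname{Re}\int\Big(H\,\Phi_1(f)-\tfrac12H^2\,\Phi_2(f)\Big)dm+O(r^3/R). \tag{6.7}$$

Let $G$ be a trigonometric polynomial with frequencies in $[N,\infty)$, where $N\ge\Lambda$. Its mean-zero primitive $G_1$ satisfies $\|G_1\|_\infty\le\|G\|_\infty/N$. Indeed, the analytic extension obeys $|G(z)|\le\|G\|_\infty|z|^N$, and one integrates $G(z)/z$ along a radius. Integration by parts gives
$$\int G\,\Phi(f)\,dm=-\int G_1f'\,(\partial\Phi)(f)\,dm-\int G_1\overline{f'}\,(\bar\partial\Phi)(f)\,dm .$$
By (A1), the new coefficients $G_1f'$ and $G_1\overline{f'}$ are bounded by $r\|G\|_\infty$, and their frequencies lie in $[N-\Lambda,\infty)$.

By (6.4), we may apply this twice to the first term in (6.7) and once to the second. The resulting coefficients are $O(r^3)$. The functions $\nabla^2\Phi_1$ and $\nabla\Phi_2$ vanish on $B(\zeta,R)$ and are $O(|w-\zeta|^{-3})$. By (6.6), the far part is $O(r^3/R)=O(L^{-200}r^2)$. This proves (6.5).

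**Step 5: conclusion.** By (6.5) and Proposition 4,
$$[P(\mu_{f^+}-\nu_{r/L})]_{r/L}\le L\,[P(\mu_{f^+}-\nu_{r/L})]_r\lessapprox L^{-104}r^2=L^{-102}(r/L)^2 .$$
For large $L$, this gives (A3) at scale $r/L$. Only finitely many orders of derivatives were used, and no implied constant depends on $L$, $K$, $r$ or $f$. So one value of $L$ works for all $r\le r_0$ and all $K\ge K_0(L)$. ∎

## 7. Proof of Theorem 1

Fix $L$ as in Proposition 6. We first find an $r_0$-admissible polynomial.

By Proposition 3(a), the law of $|w|$ under $\nu_{r_0}$ has a continuous quantile function. So it is the law of a continuous function $v:\mathbb T\to[0,R_{r_0}]$. Let $v_k$ be the Fejér means of $v$. For $N>k$, the function $v_k(t)e^{iNt}$ is an analytic polynomial that vanishes at the origin and is bounded by $R_{r_0}$. As $N\to\infty$, its distribution tends weakly to the law of $v_k(t)e^{i\theta}$ with $t,\theta$ independent and uniform. That law tends to $\nu_{r_0}$ as $k\to\infty$.

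The map $w\mapsto\log|\cdot-w|$ is continuous from $\overline{\mathbb D}$ to $L^2(\mathbb D)$. Hence weak convergence of these measures implies convergence of their potentials in $L^2(\mathbb D)$. Outside $\mathbb D$, all the potentials equal $\log|\zeta|$. So one of these polynomials, say $\varphi_0$, satisfies (A2) and (A3) at scale $r_0$. These two conditions do not involve $K$. Now fix $K\ge K_0(L)$ so large that (A1) holds as well.

Put $r_j=r_0L^{-j}$. Proposition 6 gives $r_j$-admissible polynomials $\varphi_j$ with $\|\varphi_{j+1}-\varphi_j\|_\infty\lesssim r_j$. They converge uniformly on $\overline{\mathbb D}$ to a function $f$ in the disc algebra, vanishing at the origin, and
$$\|f-\varphi_j\|_\infty\le Cr_j,\qquad\|\varphi_j'\|_\infty\le K/r_j .$$

If $0<|t-s|\le r_0^2$, choose $j$ with $r_{j+1}^2<|t-s|\le r_j^2$. Then
$$|f(t)-f(s)|\le2Cr_j+K|t-s|/r_j\le(2CL+K)\,|t-s|^{1/2}.$$
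So $f$ is Hölder continuous of order $1/2$ on $\mathbb T$. By the classical theorem of Hardy and Littlewood, a disc algebra function with this property is Hölder continuous of order $1/2$ on $\overline{\mathbb D}$.

Finally, $P(\mu_{\varphi_j}-\nu_{r_j})$ vanishes outside $\mathbb D$. Covering $\mathbb D$ by $O(r_j^{-2})$ discs of radius $r_j$ and using (A3) shows that its $L^2$ norm is $O(r_j^2)$. Taking Laplacians, $\mu_{\varphi_j}-\nu_{r_j}\to0$ in the sense of distributions. Uniform convergence gives $\mu_{\varphi_j}\to\mu_f$, and Proposition 3(a) gives $\nu_{r_j}\to A$. Therefore $\mu_f=A$. ∎
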